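# One puncture makes flip-graphs far from convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pournin and Wang proved that every sufficiently large convex polygon can be given one puncture so that the triangulations containing some arc do not form a strongly convex subgraph of the flip-graph. We show that even weak convexity fails, for every convex polygon with at least 106 vertices. Keeping a common arc can cost linearly many extra flips, which is the optimal order. For a prescribed puncture, we replace their balance constant 3/2 by any constant below 2, which is sharp. In general position, we characterize the punctures for which the extra cost stays bounded. All proofs are elementary.

## 1. Introduction

Let $P$ be a convex polygon with $n$ vertices, none of them flat, and let $p$ be an interior point, the *puncture*. The flip-graph $\mathcal F$ has as vertices the triangulations of $P$ that use exactly these $n+1$ points. Two triangulations are adjacent when they differ by one arc. Let $\mathcal F_\varepsilon$ be the subgraph induced by the triangulations containing the arc $\varepsilon$. Write $\delta$ and $\delta_\varepsilon$ for the distances in $\mathcal F$ and $\mathcal F_\varepsilon$.

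The subgraph $\mathcal F_\varepsilon$ is *strongly convex* if it contains every geodesic between any two of its vertices. It is *weakly convex* if it contains at least one such geodesic for each pair. Define the *defect*
$$\Delta=\max_{\varepsilon}\ \max_{T,T'\in\mathcal F_\varepsilon}\bigl(\delta_\varepsilon(T,T')-\delta(T,T')\bigr).$$
Thus $\Delta>0$ means that some $\mathcal F_\varepsilon$ is not even weakly convex. We use the same notation for a simple polygon with one reflex vertex $p$ and $n$ other vertices.

### Previous results

Without a puncture, every $\mathcal F_\varepsilon$ is strongly convex (Sleator, Tarjan and Thurston [STT]). With two punctures, weak convexity can fail (Pournin and Wang [PW1]). With one puncture, strong convexity holds if $\varepsilon$ is incident to $p$ or if $p$ is close enough to the boundary [PP, PW1].

To our knowledge, the best negative results for one puncture are those of Pournin and Wang [PW2]. Using hyperbolic volume, they prove that for large enough $n$, strong convexity fails in each of these cases:

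- $P$ is any convex polygon and $p$ is suitably chosen;
- $p$ is a $3/2$-balanced puncture;
- $p$ is the unique reflex vertex of a simple polygon and is $3/2$-balanced.

Here $p$ is *$\lambda$-balanced* if the numbers of vertices in any two open half-planes bounded by lines through $p$ have ratio at most $\lambda$. These theorems give no explicit $n$, and they do not assert that $\Delta>0$.

### New results

**Theorem 1.**

(a) *Every convex $n$-gon has a puncture with $\Delta\ge\lfloor (n-6)/10\rfloor-9$. In particular, weak convexity fails for this puncture when $n\ge106$.*

(b) *For every $n\ge55$, some once-punctured convex $n$-gon has $\Delta\ge\lfloor n/5\rfloor-10>0$, and has two triangulations with $\delta_\varepsilon/\delta\ge 10/9-O(1/n)$.*

(c) *Every once-punctured convex $n$-gon satisfies $\delta_\varepsilon\le\frac32\delta$ for all $\varepsilon$, and $\Delta\le 2n/3$.*

The *depth* of $p$ is the least number of vertices in an open half-plane bounded by a line through $p$.

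**Theorem 2.** *Let $p$ be a puncture of a convex polygon, or the unique reflex vertex of a simple polygon. If $p$ has depth $k$, then*
$$\Delta\ge\frac{3k-n}{5}-10 .$$
*In both settings and for every $k$, there is a $2$-balanced example with $n=3k$ and depth $k$ in which every $\mathcal F_\varepsilon$ is strongly convex.*

A $\lambda$-balanced point has depth at least $(n-2)/(1+\lambda)$. So every $\lambda<2$ forces a linear defect, while $\lambda=2$ forces none. Under the hypothesis of [PW2] we get $\Delta\ge (n-12)/25-10$.

Depth is not the governing parameter, since the puncture in Theorem 1(b) has depth 2. Suppose that $p$ is in *general position*, meaning that it lies on no diagonal. Draw the $n$ rays from $p$ that point directly away from the vertices. They cut the plane into sectors. A *class* is a nonempty set consisting of all the vertices in one sector. The classes are cyclically ordered.

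**Theorem 3.** *Let $p$ be a puncture in general position. If there are at most three classes, every $\mathcal F_\varepsilon$ is strongly convex. Otherwise, let $\kappa$ be the least number of vertices lying outside two consecutive classes. Then*
$$\frac{\kappa}{26}-11\le\Delta\le4(\kappa+1)^3 .$$

So among configurations with more than three classes, $\Delta$ is bounded exactly when $\kappa$ is.

Each lower bound $\Delta\ge r>0$ above is proved with a pair of triangulations that has a further property: every geodesic between them reaches distance at least $r$ from $\mathcal F_\varepsilon$. Hence the subgraphs $\mathcal F_\varepsilon$ are not uniformly quasiconvex.

### Sources of the ideas

Our construction borrows three features from [PW2]: a chain of zigzags, two opposing fans, and an ear whose tip sees the whole polygon. The new ingredients are an arrangement that needs only three zigzags, and a lower bound that sorts flips by the two middle "heights" of their four vertices. Counting disjoint families of flips is in the spirit of Dehornoy [De], and alternation counts appear in [CLP]. Our retractions combine the projection of [STT] with the rubber-band idea of [PP].

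## 2. Chords and retractions

For vertices $x,y$ of $P$, let $[x,y]$ be the counterclockwise interval of vertices from $x$ to $y$. Round brackets exclude an endpoint. For $x\ne y$, the interval is *short* if the counterclockwise angle at $p$ from $x$ to $y$ is less than $\pi$.

The arcs are the *radii* $px$ and the *chords* $xy$ with $[x,y]$ short. Boundary edges count as chords. We identify a chord with its interval. It cuts off a convex polygon with vertex set $[x,y]$, called its *cap*.

Two chords are non-crossing exactly when their intervals are nested or share no boundary edge. The radius $pz$ crosses $xy$ exactly when $z\in(x,y)$. Hence a triangulation is the same thing as a non-crossing family of short intervals such that:

- every boundary edge is a member;
- every other member $[x,z]$ is the union of two members $[x,y]$ and $[y,z]$.

The radii go to the endpoints of the maximal members. There are two types of flips.

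- **(I)** For $x,y,z,t$ in this order in a member $[x,t]$, exchange $xz$ and $yt$.
- **(II)** In a quadrilateral $p,x,y,z$, insert or delete the maximal member $xz$.

**Lemma 4.** *If $\Omega$ is a union of $t$ triangles of a triangulation, any two triangulations of $\Omega$ are joined by at most $2t$ flips inside $\Omega$.*

*Proof.* Treat each edge-connected piece separately. Let $o=p$ if $p$ belongs to the piece, and let $o$ be any of its vertices otherwise. If some triangle misses $o$, then one such triangle is adjacent to a triangle containing $o$. Their union is a convex quadrilateral, and flipping it increases the number of triangles at $o$. So both triangulations reach the unique one whose triangles all contain $o$, using at most one flip per triangle. ∎

We say that a map on triangulations *erases* a flip if both ends of the flip have the same image.

**Lemma 5.** *For a vertex $c$, let $\rho_{pc}$ delete all chords $xy$ with $c\in(x,y)$. This map sends $\mathcal F$ to $\mathcal F_{pc}$, fixes $\mathcal F_{pc}$, and erases the flips that insert or remove $pc$. Any other flip, with vertex set $q$, is erased or becomes one flip with vertices in $q\cup\{p\}$.*

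*Proof.* The remaining family satisfies the conditions above. A flip of type (II) is erased if its chord is deleted, which includes the case where its radius is $pc$. Otherwise it is unchanged.

A flip of type (I) is unchanged if $xt$ survives. Otherwise $c\in(x,z)\cup(y,t)$, so one diagonal is deleted. The other is deleted or becomes maximal, so the flip is erased or becomes a flip of type (II). ∎

Now fix a chord $ab$. Contract all boundary edges in $[a,b]$ except one. This gives a map $f$ that sends an initial part of $(a,b)$ to $a$, sends the rest of $(a,b)$ to $b$, and fixes all other vertices. Define $\rho_f(T)\in\mathcal F_{ab}$ in two parts.

- *Outside the cap of $ab$*, take those images $[fx,fy]$ of chords of $T$ that are short. They form a non-crossing family containing all the remaining boundary edges and $ab$. To split any other member, split a minimal preimage of it. So they define a triangulation.
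- *Inside the cap*, keep the chords of $T$ contained in $(a,b]$, and add all segments from $a$ that cross none of them.

Call a flip *bad for $f$* if it has type (I), the map $f$ is injective on $\{x,y,z,t\}$, the images of $[x,z]$ and $[y,t]$ are short, and the image of $[x,t]$ is not.

**Lemma 6.** *The map $\rho_f$ fixes $\mathcal F_{ab}$ and erases the flips that insert or remove $ab$. A bad flip becomes two flips, on $\{p,fx,fy,fz\}$ and $\{p,fy,fz,ft\}$. Any other flip, with vertex set $q$, is erased or becomes one flip with vertices in $q\cup\{a,b,p\}$.*

*Proof.* The definition shows that $\rho_f$ fixes $\mathcal F_{ab}$.

Consider the outside part. If $f$ identifies two vertices of $q$, then one of the sides $xy,yz,zt$ collapses. Each diagonal of $q$ that is a chord then has the same image as a side of $q$, so the outside part does not change.

Suppose that $f$ identifies no two vertices of $q$. A flip of type (II) becomes a flip of type (II) or is erased. A flip of type (I) stays of type (I) if the image of $[x,t]$ is short. If that image is not short, the image of each diagonal is either discarded or maximal. We then get one flip of type (II) for each diagonal whose image is short.

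The inside part changes only if a diagonal of $q$ is a chord contained in $(a,b]$. Then $q$ has at least three vertices in $(a,b]$, so the outside part does not change. With four such vertices, the inside part undergoes the same flip. With three, it undergoes the flip on those three and $a$.

Finally, a flip with diagonal $ab$ has three vertices in $[a,b]$ and no diagonal contained in $(a,b]$, so it is erased. ∎

**Definition.** A chord $ab$ is *critical*, with *witness* $(v,u,w)$, if $u\in(a,b)$, the intervals $[v,u]$ and $[u,w]$ are short, and the intervals $[v,b]$ and $[a,w]$ are not.

**Proposition 7.** *If the chord $ab$ is not critical, some choice of $f$ has no bad flips. Consequently, $\mathcal F_\varepsilon$ is strongly convex unless $\varepsilon$ is a critical chord.*

*Proof.* Call $u\in(a,b)$ *left* if $[a,w]$ is short whenever $[u,w]$ is. The left vertices form an initial part of $(a,b)$. Since $ab$ is not critical, every other $u\in(a,b)$ has $[v,b]$ short whenever $[v,u]$ is. Let $f$ send the left vertices to $a$ and the others to $b$.

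Suppose that $f$ is injective on a flip of type (I). Then $f$ moves at most one end of $[x,t]$. It either shrinks this interval or, by the choice of $f$, extends it to a short one. So the flip is not bad.

A path between two vertices of $\mathcal F_\varepsilon$ that leaves $\mathcal F_\varepsilon$ must remove $\varepsilon$. It is therefore strictly shortened by $\rho_f$, or by the map of Lemma 5 if $\varepsilon$ is a radius. ∎

**Proof of Theorem 1(c).** By Proposition 7 we may assume that $\varepsilon=ab$ is a chord. Let $f_a$ and $f_b$ send all of $(a,b)$ to $a$ and to $b$, respectively. If a flip is bad for $f_a$, its only vertex in $(a,b)$ is $x$. If it is bad for $f_b$, its only vertex in $(a,b)$ is $t$. So for one of the two maps, at most half of the flips of a given geodesic are bad. This gives $\delta_\varepsilon\le\frac32\delta$.

A triangulation has $n$ triangles. Applying Lemma 4 on both sides of $\varepsilon$ gives $\delta_\varepsilon\le2n$. Hence $\delta_\varepsilon-\delta\le\delta_\varepsilon/3\le2n/3$. ∎

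## 3. The construction

**Proposition 8.** *Let $m\ge2$, and let $\varepsilon=ab$ be a critical chord with witness $(v,u,w)$. Let $J$ be the interval consisting of $(a,b)$, the $m$ vertices before it, and the $4m+2$ vertices after it. If $J$ is short, there are $T^-,T^+\in\mathcal F_\varepsilon$ with the following properties.*

(i) *They are joined by a path of length $9m+7$ whose triangulations all contain the radii to $[w,v]$.*

(ii) *If each triangulation on a path from $T^-$ to $T^+$ has at most $g$ arcs crossing $\varepsilon$, then the path has length at least $10m-2-g$.*

Taking $g=0$ gives $\delta_\varepsilon(T^-,T^+)\ge10m-2$, so
$$\Delta\ge m-9. \tag{1}$$
Moreover, every geodesic from $T^-$ to $T^+$ contains a triangulation with at least $m-9$ arcs crossing $\varepsilon$. That triangulation is at distance at least $m-9$ from $\mathcal F_\varepsilon$.

### 3.1 The two triangulations

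Since $J$ is short while $[v,b]$ and $[a,w]$ are not, $J$ lies in $(v,w)$. Let $Q$ be the polygon with the following vertices, in counterclockwise order:
$$p,\ v,\ \underbrace{a_m,\dots,a_1}_{A},\ u,\ \underbrace{b_0,\dots,b_m}_{B},\ \underbrace{c_m,\dots,c_1}_{C},\ \underbrace{d_1,\dots,d_m}_{D},\ \underbrace{s_0,\dots,s_m}_{S},\ w .$$
Here $a_1=a$, $b_0=b$, and the five blocks make up $J\setminus(a,b)$. All pairs of vertices are joined by arcs in $Q$, except for the *forbidden pairs*:
$$v\text{ with a vertex of }B\cup C\cup D\cup S\cup\{w\},\qquad w\text{ with a vertex of }A .$$
In particular, the four vertices of a flip in $Q$ never include a forbidden pair.

Inside $Q$, the triangles of $T^-$ are:

- $a_1ub_0$, $\ pva_1$, $\ pa_1b_0$, $\ pb_0w$, $\ b_ms_mw$, $\ b_md_ms_0$, $\ b_mc_md_m$;
- $va_ia_{i+1}$, $\ c_ic_{i+1}d_i$, $\ c_{i+1}d_id_{i+1}$, for $1\le i<m$;
- $wb_{i-1}b_i$, $\ b_ms_{i-1}s_i$, for $1\le i\le m$.

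Those of $T^+$ are:

- $a_1ub_0$, $\ pva_m$, $\ pa_ms_m$, $\ ps_mw$, $\ a_md_ms_0$, $\ a_1c_1d_1$, $\ a_1b_0c_1$;
- $a_ia_{i+1}d_i$, $\ a_{i+1}d_id_{i+1}$, $\ b_ic_ic_{i+1}$, for $1\le i<m$;
- $b_{i-1}b_ic_i$, $\ a_ms_{i-1}s_i$, for $1\le i\le m$.

Thus $T^-$ has fans from $v$ to $A$, from $w$ to $B$, and from $b_m$ to $S$, and a zigzag between $C$ and $D$. The triangulation $T^+$ has a fan from $a_m$ to $S$, a zigzag between $A$ and $D$, and a zigzag between $B$ and $C$.

Complete both in the same way outside $Q$, using all the radii to $[w,v]$.

### 3.2 Proof of (i)

Perform the following flips, written as (removed arc) $\to$ (inserted arc).

1. $a_1b_0\to pu$.
2. $pa_1\to vu$; then $va_i\to ua_{i+1}$ for $i=1,\dots,m-1$; then $vu\to pa_m$.
3. $pb_0\to uw$; then $wb_{i-1}\to ub_i$ for $i=1,\dots,m$; then $uw\to pb_m$.
4. $pu\to a_mb_m$; then $wb_m\to ps_m$; then $pb_m\to a_ms_m$.
5. $b_ms_i\to a_ms_{i-1}$ for $i=m,\dots,1$; then $b_ms_0\to a_md_m$.

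This takes $1+(m+1)+(m+2)+3+(m+1)=3m+8$ flips. The result agrees with $T^+$ outside the convex polygon on $A\cup\{u\}\cup B\cup C\cup D$.

A triangulation of that polygon has $4m-1$ diagonals, and $2m-1$ of the current ones are incident to $u$. So $2m$ flips lead to the fan at $u$, and $4m-1$ more lead to $T^+$. The total is $9m+7$.

### 3.3 Proof of (ii)

**Reduction to $Q$.** Apply $\rho_{pv}$ and $\rho_{pw}$ to the path. This neither lengthens it nor creates chords. Restrict the result to the polygon with vertices $p$ and $[v,w]$.

Next, contract boundary edges so that $(v,a_m]$ becomes $a_m$, the interval $(a,b)$ becomes $u$, and $[s_m,w)$ becomes $s_m$. Contracting a boundary edge of a combinatorial polygon erases the flips that have this edge as a side, and sends all other flips to flips (see [Po]).

No forbidden pair appears, because a chord starting at $v$ ends before $b$, and a chord ending at $w$ starts after $a$. An arc $ub_l$ with $l\ge1$ can only come from a chord crossing $\varepsilon$. So we may assume that the path consists of triangulations of $Q$, each containing at most $g$ of the arcs $ub_1,\dots,ub_m$.

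**Counting triangles.** Let $K$ be one of the five blocks, and let $U$ be a set of vertices disjoint from $K$. Let $N(K,U)$ count the triangles with two vertices in $K$ and the third in $U$.

**Lemma 9.** *A flip changes $N(K,U)$ by at most one. If it changes $N(K,U)$, it has at least two vertices in $K$ and exactly one in $U$.*

*Proof.* Only flips with two or three vertices in $K$ matter. If there are two, they form a side of the quadrilateral, because $K$ is an interval. The apex of the triangle on that side moves from one of the other two corners to the other.

If there are three, the number of triangles in the quadrilateral that contain the fourth corner changes from one to two, or from two to one. These triangles are counted exactly when that corner is in $U$. ∎

**Counting runs.** Give the vertices the following heights.

| vertices | $w$ | $B$ | $C$ | $D$ | $A$ | $S,p,u,v$ |
|---|---|---|---|---|---|---|
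| height | 0 | 1 | 2 | 3 | 4 | 5 |

For a flip, let $h_1\le h_2\le h_3\le h_4$ be the heights of its four vertices.

Fix $i\in\{1,2,3\}$. An *$i$-arc* is an arc, possibly a boundary edge, joining heights $i$ and $i+1$. The $i$-arcs of a triangulation join two disjoint intervals, so they are linearly ordered, and consecutive ones bound a common triangle. Hence the triangles having an $i$-arc as a side form a path in the dual tree.

Label such a triangle $\mathsf L$ if two of its vertices have height at most $i$, and $\mathsf H$ otherwise. Reading along the path gives a word. Let $R_i$ be the number of maximal runs of $\mathsf L$ in this word.

**Lemma 10.** *A flip changes $R_i$ by at most one. If it changes $R_i$, then $(h_2,h_3)=(i,i+1)$.*

*Proof.* The word can change only if the flip has vertices of both heights $i$ and $i+1$. In that case a factor of length at most two is replaced by another such factor.

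Pad the word with $\mathsf H$ at both ends, so that the number of letter changes is $2R_i$. From the letter before the factor to the letter after it there are at most three changes, and those two letters fix the parity of this number. So $2R_i$ changes by at most two.

Now suppose that $(h_2,h_3)\ne(i,i+1)$. Then three vertices of the flip have height at most $i$, or three have height at least $i+1$. So all letters of the old and new factors are equal. If a side of the quadrilateral is an $i$-arc, both factors are nonempty, and $R_i$ is unchanged.

Otherwise the flip creates or destroys the only $i$-arc, and with it the whole word. Its other two corners lie in the two different gaps between the two blocks. This forces $i=3$, since $B,C$ are adjacent blocks, as are $C,D$. One of these corners then lies in $S\cup\{w,p,v\}$. It is not $w$, because the flip meets $A$, so it has height 5. The letters are therefore $\mathsf H$, and $R_3=0$ before and after the flip. ∎

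**Disjoint families of flips.** Consider the following families of flips along the path.

- $E_i$, for $1\le i\le4$: the flips with $h_1<h_2=h_3=i$.
- $M_i$, for $1\le i\le3$: the flips with $(h_2,h_3)=(i,i+1)$.
- $V$: the flips containing $v$ and at least two vertices of $A$.
- $Y$: the flips with at least two vertices in $S\cup\{p\}$.

These families are pairwise disjoint. The $E_i$ and $M_i$ are distinguished by $(h_2,h_3)$, and their flips have $h_1\le3$ and $h_3\le4$. A flip in $V$ has $h_1=4$, because of the forbidden pairs. A flip in $Y$ has $h_3=5$. A flip in both $V$ and $Y$ would need five vertices.

Apply Lemma 9 with $K$ the block of height $i$ and $U$ the set of lower vertices. For $i=1,2,3,4$, the values of $N(K,U)$ in $(T^-,T^+)$ are
$$(m,0),\qquad(0,m-1),\qquad(m-1,0),\qquad(0,m-1).$$
So $|E_1|\ge m$, and $|E_i|\ge m-1$ for $i=2,3,4$. In the same way, $N(A,\{v\})$ gives $|V|\ge m-1$.

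The words in $T^-$ and $T^+$ are as follows.

| | $i=1$ | $i=2$ | $i=3$ |
|---|---|---|---|
| $T^-$ | $\mathsf H$ | $(\mathsf{LH})^{m-1}\mathsf L$ | empty |
| $T^+$ | $(\mathsf{HL})^m$ | $\mathsf H$ | $(\mathsf{LH})^m$ |

By Lemma 10, $|M_i|\ge m$ for each $i$.

Lemma 9 applied to $N(S,\{b_m\})$ gives $m$ flips containing $b_m$ and at least two vertices of $S$. The family $Y$ also contains the following two flips, each with exactly one vertex in $S$.

- The first flip that joins $p$ to $S$. Its other corners are already joined to $p$, so they are not in $S$. One of them lies between $S$ and $p$, so it is $w$.
- The first flip that joins $A$ to $S$. Its other corners are in neither block, so one of them lies in $\{w,p,v\}$. Because of the forbidden pairs, that corner is $p$.

These two flips are distinct, since one contains $w$ and the other meets $A$. Thus $|Y|\ge m+2$. So far we have counted
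$$(4m-3)+(m-1)+3m+(m+2)=9m-2 \tag{2}$$
flips. It remains to find $m-g$ more.

**Case 1: no flip contains $a_m$, $b_m$ and two vertices of $S$.** Lemma 9 applied to $N(S,\{a_m\})$ gives $m$ flips containing $a_m$ and at least two vertices of $S$. They lie in $Y$ and have not been counted. So the length is at least $10m-2$.

**Case 2: some flip contains $a_m$, $b_m$ and two vertices of $S$.** Let $T^*$ be the triangulation just before this flip. It contains $a_mb_m$ and an arc $b_ms$ with $s\in S$.

Every triangle of $T^*$ with two vertices in $B$ lies in the cap of $a_mb_m$. So $N(B,\{w\})=0$ in $T^*$, and at least $m$ flips of $E_1$ occur *before* $T^*$.

Every triangle of $T^*$ meeting $C$ lies in the cap of $b_ms$, where $b_m$ is the only vertex of height at most 1. So $R_1=0$ in $T^*$, and at least $m$ flips of $M_1$ occur *after* $T^*$.

Use only these flips of $E_1$ and $M_1$ in the count (2). Let $j$ be the value of $N(B,A)$ in $T^*$. We find two more families.

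- Since $N(B,A)=0$ in $T^-$, at least $j$ flips before $T^*$ have at least two vertices in $B$ and exactly one in $A$. They avoid $w$, so $h_1=h_2=1$. Among our families they can belong only to $M_1$. As they precede $T^*$, they have not been counted.
- In $T^*$ we have $N(B,\{u\})\le g$, because the triangles $ub_ib_l$ with $i<l$ use distinct arcs $ub_l$. So at most $j+g$ triangles of $T^*$ have exactly two vertices in $B$, whereas $T^+$ has $m$ of them. Apply Lemma 9 with $U$ the complement of $B$. At least $m-j-g$ flips after $T^*$ have exactly three vertices in $B$. Among our families they can belong only to $E_1$. As they follow $T^*$, they have not been counted.

The length is therefore at least $(9m-2)+j+(m-j-g)=10m-2-g$. This proves Proposition 8. ∎

## 4. Proofs of Theorems 1 and 2

Since $\Delta\ge0$, we may assume $m\ge10$ whenever we use (1).

**Proof of Theorem 1(a).** Let $m=\lfloor(n-6)/10\rfloor$. Choose disjoint intervals $J$ and $J'$ with $5m+3$ vertices each. Let $a,u,b$ be the vertices of $J$ in positions $m,m+1,m+2$, and define $a',u',b'$ likewise in $J'$. Let $p$ be the crossing point of the segments $aa'$ and $bb'$.

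The angles of $J$ and $J'$ at $p$ sum to less than $2\pi$, so by symmetry we may assume that $J$ is short. The intervals $[a,a']$ and $[b',b]$ have angle exactly $\pi$. Hence $ab$ is critical with witness $(b',u,a')$, and (1) applies. ∎

These conditions persist if $p$ is moved slightly into the triangle $pab$. So the puncture can also be taken in general position.

**Proof of Theorem 1(b).** Let $m=\lfloor n/5\rfloor-1$. On a circle centred at $p$, place tight clusters of sizes
$$1,\quad m,\quad n-5m-4,\quad 4m+2,\quad 1$$
near the angles $-144^\circ,-72^\circ,0^\circ,72^\circ,144^\circ$. Let $v$ and $w$ be the first and last of these points. Let $a$ end the second cluster, let $b$ begin the fourth, and let $u$ lie in the third. Proposition 8 gives $\Delta\ge m-9$ and $\delta_\varepsilon/\delta\ge(10m-2)/(9m+7)$. ∎

**Proof of Theorem 2.** We first reduce the reflex case to the punctured case. Let the simple polygon have vertices $p,x_1,\dots,x_n$. The bisector at $p$ cuts it into two convex polygons, so $p$ sees all the $x_i$, in angular order.

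For $i<j$, the segment $x_ix_j$ is an arc exactly when the angle at $p$ from $x_i$ to $x_j$ is less than $\pi$. Indeed, in that case the polygon $p,x_i,\dots,x_j$ is convex. Conversely, an arc $x_ix_j$ cuts off a convex polygon that does not contain $p$.

Project the $x_i$ radially onto a circle centred at $p$. This identifies the flip-graph with the subgraph $\mathcal F_{px_1}\cap\mathcal F_{px_n}$ for a punctured convex polygon of the same depth. This subgraph is strongly convex by Proposition 7. By Proposition 8(i), the bound (1) holds in it provided that $x_n,x_1\in[w,v]$.

So in both settings, label the vertices $x_1,\dots,x_n$, with angles
$$0=\theta(x_1)<\dots<\theta(x_n)<2\pi .$$
Note that $\theta(x_n)>\pi$. We may assume that $3k>n$. Choose vertices as follows:

- $w=x_n$;
- $u$ is the first vertex with $\theta(u)>\theta(w)-\pi$, and $a$ is its predecessor;
- $v$ is the first vertex with $\theta(v)>\theta(u)-\pi$.

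Each of the following three open half-planes, given by its range of angles, contains at least $k$ vertices.

1. $(\theta(u)-\pi,\theta(u))$ contains exactly the vertices of $[v,a]$.
2. $(\theta(a),\theta(a)+\pi)$ contains only vertices after $a$.
3. $(\theta(v)+\pi,\theta(v)+2\pi)$ contains only vertices before $v$ and vertices of angle greater than $\theta(v)+\pi$.

If no vertex had angle at least $\theta(v)+\pi$, these three sets would be disjoint, contradicting $3k>n$. Let $b$ be the first vertex with $\theta(b)\ge\theta(v)+\pi$. It comes after $u$. The first and third sets are disjoint and avoid $(a,b)$, so $|(a,b)|\le n-2k$.

Let $m=\lfloor(3k-n-1)/5\rfloor$. The interval $J$ of Proposition 8 has at most $5m+2+n-2k\le k+1$ vertices. It is short, because the open half-plane that starts at its first vertex contains the next $k$ vertices. By construction, $ab$ is critical with witness $(v,u,w)$, and $x_n,x_1\in[w,v]$. Hence
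$$\Delta\ge m-9\ge(3k-n)/5-10 .$$

For sharpness, place three tight clusters of $k$ vertices on a circle around $p$, at mutual angles $120^\circ$. Then $p$ has depth $k$ and is $2$-balanced. If $ab$ is a chord and $u\in(a,b)$, then $u$ shares a cluster with $a$ or with $b$. In the first case $[a,w]$ is short whenever $[u,w]$ is, and the second case is symmetric. So no chord is critical, and every $\mathcal F_\varepsilon$ is strongly convex by Proposition 7.

This property passes to the strongly convex subgraph $\mathcal F_{px_1}\cap\mathcal F_{px_n}$, which gives the reflex example. ∎

## 5. Proof of Theorem 3

Write $-x$ for the ray from $p$ pointing away from the vertex $x$. We use two facts.

**(F1)** *For $x,y$ in different classes, whether $[x,y]$ is short depends only on their classes.* Indeed, moving one endpoint within its class never crosses the ray opposite to the other. In particular, two consecutive classes together form a short interval.

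**(F2)** *A chord $ab$ is critical exactly when $[a,b]$ meets at least three classes.* Indeed, for $u\in(a,b)$, the triple $(v,u,w)$ is a witness exactly when $-w$ lies between $a$ and $u$, and $-v$ lies between $u$ and $b$. In that case the cyclic order is
$$a,\ -w,\ u,\ -v,\ b,\ -a,\ w,\ -u,\ v,\ -b. \tag{3}$$

By (3), a critical chord requires at least five classes. So Proposition 7 proves the first assertion of the theorem. From now on, assume that there are more than three classes.

### The lower bound

Let $m=\lfloor(\kappa-6)/26\rfloor$. Call a class *big* if it has at least $4m+2$ vertices.

Suppose that two big classes are not consecutive. By (F1), they are the ends of a short interval, and another class lies between them. Let $a$ end the first of them and let $b$ begin the second. Then Proposition 8 applies, by (F2).

Otherwise all big classes lie among two consecutive classes. The remaining vertices form an interval with at least $\kappa$ vertices. Bisecting its angle gives a short interval with at least $\kappa/2\ge13m+3$ vertices that meets no big class. Its vertices in positions $m$, $5m+1$ and $9m+2$ lie in three different classes. Take the first and last of these as $a$ and $b$. At least $4m+2$ vertices remain from $b$ on, so Proposition 8 applies again.

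In both cases $\Delta\ge m-9\ge\kappa/26-11$.

### The upper bound

Let $Z=[z_1,z_2]$ be a union of two consecutive classes with $n-\kappa$ vertices. Since $Z$ is short, every short interval with both ends in $Z$ is contained in $Z$.

Call $p$ and the $\kappa$ vertices outside $Z$ *light*. An arc, triangle or flip is *light* if all its vertices are.

**Step 1: choosing the retractions.** *For every arc $\eta$, we can choose the map onto $\mathcal F_\eta$ from Lemma 5 or Lemma 6 so that:*

- *every bad flip has a light diagonal;*
- *if $\eta$ is light, one of the two flips replacing a bad flip is light.*

By Lemma 5 and Proposition 7, we need only consider a critical chord $\eta=ab$. We claim that, up to reflection,
$$\text{every }z\in[b,a)\text{ with }[a,z]\text{ short is light.} \tag{4}$$

By (F2), $a$ and $b$ are not both in $Z$. If $a\in Z$, a counterexample $z$ to (4) would give $b\in[a,z]\subseteq Z$, so (4) holds. The case $b\in Z$ is the mirror image. If $Z\subseteq(a,b)$, then (4) is immediate.

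In the remaining case, $Z\subseteq(b,a)$. Suppose that (4) and its mirror image both fail. Then $[a,z_1]$ and $[z_2,b]$ are short, so the rays $-a,-u,-b$ all lie between $z_1$ and $z_2$. By (3), $Z$ meets at least four classes, a contradiction. This proves the claim.

Assume (4) and use $f_a$. A bad flip $x,y,z,t$ has $x$ as its only vertex in $(a,b)$, and $[a,z]$ is short. So $y$ and $z$ are light. Since $[x,t]$ is short and contains $y$, one of $x,t$ is light too. Hence one diagonal is light. If $a$ is light, so is the replacing flip on $\{p,a,y,z\}$.

**Step 2: a path with few light flips.** Let $T,T'\in\mathcal F_\varepsilon$. Among the paths from $T$ to $T'$ in $\mathcal F$, choose $\gamma$ with the fewest non-light flips and, subject to this, with the least length. It has at most $\delta(T,T')$ non-light flips.

No light arc $\eta$ is inserted by two non-light flips of $\gamma$. Otherwise, apply the map from Step 1 to the subpath that starts just after the first of them and ends just after the second. Its endpoints are fixed. A light flip yields only light flips, and a non-light flip yields at most one non-light flip. The last flip is erased. So the number of non-light flips drops, a contradiction.

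By symmetry, no light arc is removed by two non-light flips. Therefore at most
$$2\binom{\kappa+1}2=\kappa(\kappa+1)$$
non-light flips of $\gamma$ have a light diagonal. They include all flips with exactly one vertex in $Z$. They cut $\gamma$ into at most $\kappa^2+\kappa+1$ stages.

Within a stage, each non-light flip has at least two vertices in $Z$, so it neither creates nor destroys a light triangle. The union $\Omega$ of the light triangles is thus constant during the stage. The light flips act inside $\Omega$, and the other flips act independently outside it.

There are at most $\kappa$ light triangles, because the light points are $p$ and $\kappa$ points in convex position. By Lemma 4 and the minimality of $\gamma$, each stage has at most $2\kappa$ light flips. So $\gamma$ has at most $\Lambda=2\kappa(\kappa^2+\kappa+1)$ light flips.

**Step 3: retracting the path.** The path $\gamma$ has length at most $\delta(T,T')+\Lambda$, and at most $\Lambda+\kappa(\kappa+1)$ of its flips have a light diagonal. Apply the map onto $\mathcal F_\varepsilon$ from Step 1. Only these flips can be bad, so
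$$\delta_\varepsilon(T,T')-\delta(T,T')\le2\Lambda+\kappa(\kappa+1)\le4(\kappa+1)^3 .\qquad∎$$

## 6. What remains open

We do not claim that the thresholds 55 and 106 are optimal. The supremum of $\delta_\varepsilon/\delta$ over once-punctured convex polygons lies in $[10/9,3/2]$, and we have not determined it. We also do not know whether the upper bound in Theorem 3 can be made linear in $\kappa$.

## References

[CLP] J. Cardinal, S. Langerman, P. Pérez-Lantero, *On the diameter of tree associahedra*, arXiv:1803.11427.

[De] P. Dehornoy, *On the rotation distance between binary trees*, arXiv:0901.2557.

[PP] H. Parlier, L. Pournin, *Once punctured disks, non-convex polygons, and pointihedra*, Ann. Comb. 22 (2018), 619–640.

[Po] L. Pournin, *The diameter of associahedra*, Adv. Math. 259 (2014), 13–42.

[PW1] L. Pournin, Z. Wang, *Strong convexity in flip-graphs*, arXiv:2106.08012.

[PW2] L. Pournin, Z. Wang, *Flip-graph non-convexity for once-punctured polygons*, arXiv:2609.01412.

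[STT] D. Sleator, R. Tarjan, W. Thurston, *Rotation distance, triangulations, and hyperbolic geometry*, J. Amer. Math. Soc. 1 (1988), 647–681.
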